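\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\mim}{\mathsf{mim}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\Qrw}{\mathsf{rw}_{\bQ}}
\newcommand{\bw}{\mathsf{boolw}}
\newcommand{\prof}{\mathsf{prof}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\pa}{\mathsf{par}}
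\newcommand{\is}{\mathsf{is}}
\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\w}{\mathsf{w}}
\renewcommand{\emptyset}{\varnothing}

\title{Optimal Algorithms for Node Multiway Cut and Subset Feedback Vertex Set Parameterized by Mim-width and Rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergougnoux, Papadopoulos and Telle solved the weighted problems \textsc{Node Multiway Cut} and \textsc{Subset Feedback Vertex Set} in time $n^{O(k^2)}$, $2^{O(k^3)}\cdot n^{O(1)}$ and $2^{O(k^2\log k)}\cdot n^{O(1)}$ on a decomposition of mim-width, rank-width and $\bQ$-rank-width $k$, respectively. We remove a factor $k$ from each exponent. A single deterministic meta-algorithm runs in time $n^{O(k)}$ for mim-width, $2^{O(k^2)}\cdot n^3$ for rank-width, and $2^{O(k\log k)}\cdot n^3$ for $\bQ$-rank-width and boolean-width. Under the Exponential Time Hypothesis, each of these exponents is optimal up to a constant factor.

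The same upper and lower bounds hold for \textsc{Subset Odd Cycle Transversal} and \textsc{Subset Even Cycle Transversal}. In particular, the former is in \textsf{XP} parameterized by the mim-width of a given decomposition, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

Let $G$ be a vertex-weighted graph and let $S\subseteq V(G)$. The \textsc{Subset Feedback Vertex Set} problem (SFVS), introduced by Even, Naor and Zosin~\cite{ENZ}, is to delete a lightest set of vertices so that no remaining cycle meets $S$. If only the odd cycles meeting $S$, or only the even ones, have to be destroyed, we obtain \textsc{Subset Odd Cycle Transversal} (SOCT) and \textsc{Subset Even Cycle Transversal} (SECT). In \textsc{Node Multiway Cut} (NMC) the vertices of $S$ are terminals, and we delete a lightest set of non-terminals so that no two terminals remain connected. Taking $S=V(G)$ in SFVS gives \textsc{Feedback Vertex Set} (FVS).

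The complexity of these problems parameterized by tree-width is settled. Each can be solved in time $2^{O(k\log k)}\cdot n^{O(1)}$, and none in time $2^{o(k\log k)}\cdot n^{O(1)}$ unless the Exponential Time Hypothesis (ETH) fails~\cite{BBBK,JBDP}. Jacob et al.~\cite{JBDP} extended the upper bound for SFVS and NMC to graphs given with a clique-width expression of width $k$.

We consider width measures that can be much smaller than tree-width and clique-width: rank-width~\cite{OS}, $\bQ$-rank-width~\cite{OSV}, boolean-width~\cite{BTV11} and mim-width~\cite{Vat}. Mim-width is bounded even on interval and permutation graphs~\cite{BV}. The closest earlier work is that of Bergougnoux, Papadopoulos and Telle~\cite{BPT}, who solve SFVS and NMC in time $n^{O(k^2)}$, $2^{O(k^3)}\cdot n^{4}$ and $2^{O(k^2\log k)}\cdot n^{4}$ for mim-width, rank-width and $\bQ$-rank-width $k$. To our knowledge these bounds have not been improved; the first is the one used in the recent paper~\cite{BC}.

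These running times stand out. Given a decomposition of mim-width $k$, FVS is solvable in time $n^{O(k)}$~\cite{JKT,BK}, and so is every problem expressible in the logic of Bergougnoux, Dreier and Jaffke~\cite{BDJ}. In the list of tractable problems compiled in~\cite{BDJ}, SFVS and NMC are the only two that this logic does not cover, and the only two with a quadratic exponent. The authors of~\cite{BPT} did not expect SFVS to be solvable as fast as FVS for width parameters, and they left open whether SOCT is in \textsf{XP} parameterized by mim-width.

\paragraph{Our results.}
We determine the optimal exponent, up to a constant factor, for all four problems and all four measures. Decompositions are given as rooted layouts, which are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:upper}
Given an $n$-vertex graph, an integer $k\geq 2$ and a rooted layout of width at most $k$, the weighted problems NMC, SFVS, SOCT and SECT can be solved in time
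\begin{enumerate}[(a)]
\item $n^{O(k)}$ if the width is mim-width,
\item $2^{O(k^2)}\cdot n^3$ if it is rank-width,
\item $2^{O(k\log k)}\cdot n^3$ if it is $\bQ$-rank-width or boolean-width.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Unless ETH fails, none of the four problems can be solved in time $f(k)\cdot n^{o(k)}$ in case~(a), for any computable $f$, in time $2^{o(k^2)}\cdot n^{O(1)}$ in case~(b), or in time $2^{o(k\log k)}\cdot n^{O(1)}$ for either measure in case~(c). This holds even with unit weights.
\end{theorem}

Theorem~\ref{thm:upper} is the main contribution. Parts (b) and (c) of Theorem~\ref{thm:lower} follow quickly from the lower bounds of~\cite{BKN} and~\cite{BBBK}. Part~(a) is a short reduction from \textsc{Multicolored Clique}; bounds of the form $n^{o(k/\log k)}$ were known for related problems~\cite{BJ}.

Combined with known approximation algorithms, Theorem~\ref{thm:upper} gives algorithms that need only the graph.

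\begin{corollary}\label{cor:nolayout}
Without a given decomposition, the four problems can be solved in time $2^{O(k^2)}\cdot n^4$ on graphs of rank-width $k$, and in time $2^{O(k\log k)}\cdot n^{O(1)}$ on graphs of $\bQ$-rank-width or clique-width $k$.
\end{corollary}

Thus the dependence on clique-width obtained in~\cite{JBDP} does not require a clique-width expression.

\paragraph{Our approach.}
As in~\cite{BK,BPT}, we process the layout bottom-up and keep, at each cut, one best partial solution for each of a small number of indices. An index of~\cite{BPT} describes $O(k)$ vertex sets, each by its own representative of $O(k)$ vertices for the neighbor equivalence of Bui-Xuan, Telle and Vatshelle~\cite{BTV13}. This is the source of the quadratic exponent.

We describe all these sets at once. We give each set a label, and for each vertex across the cut we record only whether it sees no label, exactly one label (and which), or several. We call this record a \emph{profile}. It suffices because a vertex that sees two labels will never be used. The key observation is that every profile is already produced by $4k$ labeled vertices, however many labels there are. For $\bQ$-rank-width we need a second observation: a profile is determined by the first three power sums of the labels seen, and these depend linearly on the rows of the adjacency matrix.

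In a solution of SFVS a vertex may be adjacent to many components, so profiles do not apply directly. We therefore root the block tree of the solution and split each vertex into two copies, one for the block above it and one for the blocks below it. Depths modulo~$3$ tell which copy an edge belongs to. After splitting, all four problems take the same form: choose a constant-size gadget for each vertex so that certain edges inside the gadgets are bridges. The meta-algorithm solves this one problem.

\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$. Weights are rational, and adding or comparing them takes unit time.

\paragraph{Graphs.}
Input graphs are simple, and $N(v)$ is the neighborhood of $v$ in $G$. For $A\subseteq V(G)$, let $\comp{A}=V(G)\setminus A$. The bipartite graph formed by the edges between $A$ and $\comp A$ is $G[A,\comp A]$, and $M_{A,\comp A}$ is its adjacency matrix, with rows indexed by $A$. An \emph{$S$-cycle} is a cycle that meets $S$. A $2$-connected graph has at least three vertices, and a \emph{block} is a maximal $2$-connected subgraph or a bridge with its two ends.

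\begin{fact}\label{fact:parity}
Let $e$ be an edge of a $2$-connected graph. If some odd cycle $C$ avoids $e$, then $e$ lies on cycles of both parities.
\end{fact}
\begin{proof}
Subdivide $e$ with a vertex $z$. The graph remains $2$-connected, so there are two paths from $z$ to $C$ that share only $z$ and meet $C$ only in their ends. These ends split $C$ into two paths of different parities, and either one closes a cycle through $z$.
\end{proof}

\paragraph{Rooted layouts and width measures.}
A \emph{rooted layout} $\cL$ of $G$ is a rooted tree, in which every internal node has two children, together with a bijection between its leaves and $V(G)$. For a node $x$, let $V_x$ be the set of vertices at the leaves below $x$. For $A\subseteq V(G)$, we define:
\begin{itemize}
\item $\mim(A)$, the maximum number of edges in an induced matching of $G[A,\comp A]$;
\item $\rw(A)$ and $\Qrw(A)$, the ranks of $M_{A,\comp A}$ over $GF(2)$ and over $\bQ$;
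\item $\bw(A)=\log_2|\{N(Y)\cap A : Y\subseteq \comp A\}|$.
\end{itemize}
The maxima of these functions over the sets $V_x$ are the \emph{mim-width}, \emph{rank-width}, \emph{$\bQ$-rank-width} and \emph{boolean-width} of $\cL$. The width of $G$ is the minimum over its layouts. An induced matching yields an identity submatrix of $M_{A,\comp A}$, so
\begin{equation}\label{eq:mim}
\mim(A)\leq \min\{\rw(A),\Qrw(A),\bw(A)\}.
\end{equation}

\paragraph{Safe graphs.}
Our auxiliary graphs are multigraphs with black and red edges. Loops and pairs of parallel edges count as cycles. Such a graph $\Gamma$ is \emph{safe} if no red edge lies on a cycle; this can be tested in linear time. A \emph{black component} is a component of the spanning subgraph formed by the black edges.

Let $\red(\Gamma)$, $\bc(\Gamma)$ and $\cc(\Gamma)$ count the red edges, the black components and the components of $\Gamma$. The graph $\Gamma$ is safe exactly when contracting each black component to a vertex leaves a forest of red edges. Hence $\Gamma$ is safe if and only if
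\[ \mu(\Gamma):=\red(\Gamma)-\bc(\Gamma)+\cc(\Gamma)=0. \]
Isolated vertices and multiplicities of black edges do not affect safety. When we identify vertices, we keep all edges.

\begin{fact}\label{fact:identify}
Let $\Gamma'$ be obtained from $\Gamma$ by identifying vertices. If $\Gamma'$ is safe, then so is $\Gamma$. The converse holds if every identified pair lies in a common black component of $\Gamma$.
\end{fact}
\begin{proof}
If the ends of a red edge $e$ are connected in $\Gamma-e$, then they are connected in $\Gamma'-e$. Identifications inside black components do not change $\mu$.
\end{proof}

Let $\cQ$ be a partition of a set $K$. A graph $\Delta$ with $K\subseteq V(\Delta)$ \emph{realizes} $\cQ$ if it is safe, the vertices of $K$ lie in distinct black components, and $\cQ$ is the partition of $K$ induced by the components of $\Delta$. For example, $\cQ$ is realized by the graph $\Delta_\cQ$ on $K$ that consists of one red path through each class.

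\begin{lemma}\label{lem:glue}
Let $\Delta$ realize $\cQ$, and let $\Gamma$ be a graph that shares with $\Delta$ exactly the vertices of $K$ and no edge. Then $\Gamma\cup\Delta$ is safe if and only if $\Gamma\cup\Delta_\cQ$ is safe.
\end{lemma}
\begin{proof}
Let $\Gamma/\cQ$ be obtained from $\Gamma$ by identifying the vertices of each class. We have
\begin{align*}
\red(\Gamma\cup\Delta)&=\red(\Gamma)+\red(\Delta),\\
\bc(\Gamma\cup\Delta)&=\bc(\Gamma)+\bc(\Delta)-|K|,\\
\cc(\Gamma\cup\Delta)&=\cc(\Gamma/\cQ)+\cc(\Delta)-|\cQ|.
\end{align*}
Since $\mu(\Delta)=0$, it follows that $\mu(\Gamma\cup\Delta)=\red(\Gamma)-\bc(\Gamma)+|K|+\cc(\Gamma/\cQ)-|\cQ|$. This value is the same for every graph realizing $\cQ$.
\end{proof}

\section{A Meta-Algorithm for Gadget Selection}

Fix a non-empty finite graph $R$, possibly with loops. Its vertices are called \emph{types}, and we write $P=V(R)$. A \emph{gadget} is a simple graph whose vertex set consists of some types and a special vertex $\infty$. An \emph{assignment} on $A\subseteq V(G)$ maps each $v\in A$ to a gadget $\alpha(v)$. It defines a graph $\Gamma(\alpha)$ as follows.
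\begin{itemize}
\item The vertices are $\infty$ and the pairs $(v,p)$ such that $v\in A$ and $p$ is a type in $\alpha(v)$. We say that $(v,p)$ lies \emph{over} $v$.
\item For each $v\in A$, the edges of $\alpha(v)$ are copied onto the vertices over $v$ and the common vertex $\infty$. These edges are red.
\item Two vertices $(u,p)$ and $(v,p')$ are joined by a black edge if $uv\in E(G)$ and $pp'\in E(R)$.
\end{itemize}
The assignment $\alpha$ is \emph{feasible} if $\Gamma(\alpha)$ is safe.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\textsc{Gadget Selection} (for fixed $R$)\\[3pt]
\textbf{Input:} A graph $G$ and, for each vertex $v$, a set of allowed gadgets, each with a weight that may depend on $v$.\\
\textbf{Output:} A feasible assignment of allowed gadgets on $V(G)$ with maximum total weight, if one exists.}}
\end{center}

From now on, assignments use only allowed gadgets, and $\w(\alpha)$ is the total weight of $\alpha$. The information that we keep about a cut is based on the following notion.

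\begin{definition}[Profiles]
Let $A\subseteq V(G)$ and $\Lambda\subseteq\comp A\times[t]$. The set of labels \emph{seen} by $v\in A$ is $\Lambda(v)=\{j : (y,j)\in\Lambda\text{ for some }y\in N(v)\}$. The \emph{profile} of $\Lambda$ is the function on $A$ given by
\[
\pi_\Lambda(v)=\begin{cases}
\emptyset&\text{if }\Lambda(v)=\emptyset,\\
j&\text{if }\Lambda(v)=\{j\},\\
*&\text{if }|\Lambda(v)|\geq 2.
\end{cases}
\]
These functions are the \emph{$t$-profiles} on $A$, and $\prof_t(A)$ is their number.
\end{definition}

For $t=1$, profiles correspond to the classes of the $1$-neighbor equivalence of~\cite{BTV13}. We bound $\prof_t(A)$ in Section~\ref{sec:count}.

Fix a rooted layout $\cL$ and an integer $k\in[n]$ that bounds its mim-width. Let
\[ h=|P|^2k,\qquad t=h+1,\qquad K=[h]\cup\{\infty\}. \]
The labels in $[h]$ will name the black components that cross a cut. The label $t$ will mark the vertices that must receive no edge from across the cut. We also fix a node $x$ and write $A=V_x$.

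\begin{definition}[Indices]
The set $\bI_x$ consists of the pairs $(\pi,\cQ)$, where $\pi=(\pi_p)_{p\in P}$ is a tuple of $t$-profiles on $A$ and $\cQ$ is a partition of $K$.

An assignment $\alpha$ on $A$ \emph{respects} $\pi$ if $\pi_p(v)\notin\{t,*\}$ for every vertex $(v,p)$ of $\Gamma(\alpha)$. In this case, $\Gamma(\alpha,\pi)$ is obtained from $\Gamma(\alpha)$ by adding the vertices $1,\dots,h$ and a black edge from each $(v,p)$ to $\pi_p(v)$ whenever $\pi_p(v)\neq\emptyset$.

We say that $\alpha$ \emph{fits} $(\pi,\cQ)$ if it respects $\pi$ and $\Gamma(\alpha,\pi)\cup\Delta_\cQ$ is safe.
\end{definition}

The next lemma shows that an index can stand in for the part of a solution outside $A$.

\begin{lemma}\label{lem:exchange}
Let $\alpha$ and $\beta$ be assignments on $A$ and $\comp A$ such that $\alpha\cup\beta$ is feasible. There is an index $i\in\bI_x$ such that $\alpha$ fits $i$, and $\alpha'\cup\beta$ is feasible for every assignment $\alpha'$ on $A$ that fits $i$.
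\end{lemma}
\begin{proof}
An edge is \emph{crossing} if it joins a vertex over $A$ to a vertex over $\comp A$. Crossing edges are black. Let $C_1,\dots,C_m$ be the black components of $\Gamma(\alpha\cup\beta)$ that contain a crossing edge.

We first show that $m\leq h$. In each $C_j$ choose a crossing edge $(v_j,p_j)(y_j,p'_j)$ with $v_j\in A$. Suppose that $j\neq j'$ and $(p_j,p'_j)=(p_{j'},p'_{j'})$. Then $v_jy_{j'}\notin E(G)$, since otherwise a black edge would join $C_j$ to $C_{j'}$. So the edges $v_jy_j$ with a given pair of types form an induced matching of $G[A,\comp A]$. There are $|P|^2$ pairs of types, and hence $m\leq|P|^2k=h$.

Give label $j$ to each vertex of $C_j$ that lies over $\comp A$, and label $t$ to every other vertex over $\comp A$. For $p\in P$, let
\[ \Lambda_p=\{(y,j) : \text{some vertex $(y,p')$ of $\Gamma(\beta)$ with $pp'\in E(R)$ has label $j$}\}, \]
and let $\pi_p$ be the profile of $\Lambda_p$. For any assignment $\alpha'$ on $A$ and any vertex $(v,p)$ of $\Gamma(\alpha')$, the set $\Lambda_p(v)$ is exactly the set of labels of the neighbors of $(v,p)$ over $\comp A$ in $\Gamma(\alpha'\cup\beta)$.

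For $\alpha'=\alpha$, if there are any such neighbors, then they all lie in one component $C_j$. Thus $\alpha$ respects $\pi$.

Let $\Delta$ be obtained from $\Gamma(\beta)$ by identifying, for each $j\in[m]$, all vertices with label $j$ into one vertex $j$, and adding isolated vertices $m+1,\dots,h$. The above description of $\Lambda_p(v)$ gives the following.
\begin{quote}
$(\star)$ If $\alpha'$ respects $\pi$, then performing the same identifications in $\Gamma(\alpha'\cup\beta)$ yields $\Gamma(\alpha',\pi)\cup\Delta$, up to isolated vertices and multiplicities of black edges.
\end{quote}
In $\Gamma(\alpha\cup\beta)$ the identifications take place inside black components. By Fact~\ref{fact:identify} and $(\star)$, the graph $\Gamma(\alpha,\pi)\cup\Delta$ is safe, and so is its subgraph $\Delta$.

A black edge of $\Gamma(\beta)$ with one end labeled $j\in[m]$ has both ends labeled $j$, and $\infty$ is incident with no black edge. So the vertices of $K$ lie in distinct black components of $\Delta$. Therefore $\Delta$ realizes the partition $\cQ$ of $K$ induced by its components. Let $i=(\pi,\cQ)$. By Lemma~\ref{lem:glue}, $\alpha$ fits $i$.

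Finally, suppose that $\alpha'$ fits $i$. By Lemma~\ref{lem:glue}, the graph $\Gamma(\alpha',\pi)\cup\Delta$ is safe. By $(\star)$ and Fact~\ref{fact:identify}, so is $\Gamma(\alpha'\cup\beta)$.
\end{proof}

We use the notion of representativity from~\cite{BK,BPT}. Let $\cB\subseteq\cA$ be sets of assignments on $A$. Then $\cB$ \emph{represents} $\cA$ if, whenever $\alpha\in\cA$ and $\alpha\cup\beta$ is feasible for an assignment $\beta$ on $\comp A$, some $\alpha'\in\cB$ has $\w(\alpha')\geq\w(\alpha)$ and $\alpha'\cup\beta$ feasible.

Let $\reduce(\cA)$ contain, for each $i\in\bI_x$, one heaviest member of $\cA$ that fits $i$, if there is one. It has at most $|\bI_x|$ members, and it represents $\cA$ by Lemma~\ref{lem:exchange}.

\begin{theorem}\label{thm:meta}
Given $\cL$ and $k$, \textsc{Gadget Selection} can be solved in time $O(I^3\cdot n^3)$, where $I=\nu^{|P|}\cdot t^t$ and $\nu=\max_x\prof_t(V_x)$.
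\end{theorem}
\begin{proof}
For a leaf $x$, let $\cA_x$ contain all assignments on $V_x$; their number is bounded by a constant. For a node $x$ with children $x_1$ and $x_2$, let
\[ \cA_x=\reduce(\{\alpha_1\cup\alpha_2 : \alpha_1\in\cA_{x_1},\ \alpha_2\in\cA_{x_2}\}). \]
We show by induction that $\cA_x$ represents the set of all assignments on $V_x$. Let $\alpha_1\cup\alpha_2\cup\beta$ be feasible, where the three parts are assignments on $V_{x_1}$, $V_{x_2}$ and $\comp{V_x}$. We can replace $\alpha_1$ by a member of $\cA_{x_1}$, then $\alpha_2$ by a member of $\cA_{x_2}$, and then their union by a member of $\cA_x$. Each step preserves feasibility and does not decrease the weight. So it is correct to output a heaviest feasible member of the set computed at the root, or to report that there is none.

To list the $t$-profiles on $V_x$, observe that the profile of $\Lambda\cup\{(y,j)\}$ can be computed from $\pi_\Lambda$ and $(y,j)$ in time $O(n)$. We start from the profile of the empty set and close under these at most $nt$ operations, comparing each result with the profiles already found. This takes time $O(\nu^2tn^2)$.

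Since $|K|=t$, we have $|\bI_x|\leq I$. At each node we therefore test $O(I^2)$ assignments against at most $I$ indices. As $t=O(n)$, each test takes time $O(n^2)$. The layout has $2n-1$ nodes, and the bound follows.
\end{proof}

\subsection{Counting profiles}\label{sec:count}

Belmonte and Vatshelle~\cite{BV} showed that every neighborhood across a cut is the neighborhood of at most $\mim(A)$ vertices. Applying this to each label separately would lose a factor $t$. The following lemma loses only a factor $4$.

\begin{lemma}\label{lem:small}
For all $A\subseteq V(G)$ and $t\geq 1$, every $t$-profile on $A$ is the profile of a set of at most $4\,\mim(A)$ pairs.
\end{lemma}
\begin{proof}
Let $\Lambda$ be an inclusion-minimal set with the given profile. For each $a=(y,j)\in\Lambda$, choose a vertex $v_a\in A$ at which the profile changes when $a$ is removed. Then:
\begin{enumerate}[(i)]
\item $y\in N(v_a)$, and $a$ is the only pair of $\Lambda$ with label $j$ whose vertex is adjacent to $v_a$;
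\item $|\Lambda(v_a)|\leq 2$, since otherwise the value at $v_a$ would remain $*$.
\end{enumerate}
Choose $J\subseteq[t]$ uniformly at random, and call $a=(y,j)$ \emph{lucky} if $\Lambda(v_a)\cap J=\{j\}$. By~(ii), each pair is lucky with probability at least $1/4$. Fix $J$ so that at least $|\Lambda|/4$ pairs are lucky.

Let $a=(y,j)$ and $a'=(y',j')$ be lucky, and suppose that $y'\in N(v_a)$. Then $j'\in\Lambda(v_a)\cap J$, so $j'=j$, and $a'=a$ by~(i). Hence the edges $v_ay$ of the lucky pairs are pairwise disjoint and form an induced matching of $G[A,\comp A]$. This gives $|\Lambda|/4\leq\mim(A)$.
\end{proof}

Part~(c) of the next lemma extends the row-basis argument of Oum, S{\ae}ther and Vatshelle~\cite{OSV} from numbers of neighbors to power sums of labels.

\begin{lemma}\label{lem:count}
If $\mim(A)\leq k$ and $t\geq 2$, then $\prof_t(A)$ is at most each of
\[
\text{(a) }(nt+1)^{4k},\quad
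\text{(b) }(2^{\rw(A)}t+1)^{4k},\quad
\text{(c) }(4kt^2+1)^{3\Qrw(A)},\quad
\text{(d) }2^{2\bw(A)\lceil\log_2t\rceil}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:small}, it suffices to consider sets $\Lambda$ with $|\Lambda|\leq 4k$. This gives~(a). It also gives~(b), because the profile depends on a pair $(y,j)$ only through $j$ and the column of $y$ in $M_{A,\comp A}$, and there are at most $2^{\rw(A)}$ distinct columns.

For~(c), define for $r\in\{0,1,2\}$ and $v\in A$ the integer
\[ m_r(v)=\sum_{(y,j)\in\Lambda,\ y\in N(v)}j^r\ \in\{0,\dots,4kt^2\}. \]
These three numbers determine $\pi_\Lambda(v)$. Indeed, $v$ sees no label if and only if $m_0(v)=0$. Otherwise, $m_0(v)m_2(v)-m_1(v)^2$ is the sum of $(j-j')^2$ over all unordered pairs of terms of the sum. It vanishes exactly when $v$ sees one label, and this label is then $m_1(v)/m_0(v)$.

Now $m_r(v)$ is the inner product of row $v$ of $M_{A,\comp A}$ with a vector that does not depend on $v$. Fix $\Qrw(A)$ rows that span the row space over $\bQ$. The values of $m_r$ on these rows determine its values on all of $A$. So the profile is determined by $3\Qrw(A)$ integers between $0$ and $4kt^2$.

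For~(d), encode the labels by distinct strings of $\lceil\log_2t\rceil$ bits. For each position $r$ and bit $b$, let $Y_{r,b}$ be the set of vertices $y$ that occur in a pair $(y,j)\in\Lambda$ whose label has bit $b$ at position $r$. A vertex $v\in A$ sees no label if and only if it lies in no set $N(Y_{r,b})$. It sees several labels if and only if it lies in both $N(Y_{r,0})$ and $N(Y_{r,1})$ for some $r$. In the remaining case, the sets containing $v$ spell out its label. So the profile is determined by the $2\lceil\log_2t\rceil$ sets $N(Y_{r,b})\cap A$, each of which has at most $2^{\bw(A)}$ possible values.
\end{proof}

\begin{corollary}\label{cor:meta}
For each fixed $R$, \textsc{Gadget Selection} can be solved within the time bounds of Theorem~\ref{thm:upper}.
\end{corollary}
\begin{proof}
We may assume that $2\leq k\leq n$, since all widths are at most $n$. By~\eqref{eq:mim}, the layout has mim-width at most $k$ in every case. We have $t=O(k)$, so $t^t=2^{O(k\log k)}$, which is also $n^{O(k)}$. By Lemma~\ref{lem:count}, $\nu$ is $n^{O(k)}$ for mim-width, $2^{O(k^2)}$ for rank-width, and $2^{O(k\log k)}$ for $\bQ$-rank-width and boolean-width. Apply Theorem~\ref{thm:meta}.
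\end{proof}

\subsection{Algorithmic consequences}

It remains to express our four problems through gadgets. We first describe the cycles of a graph using a constant amount of data per vertex.

A \emph{layering} of a graph $F$ is a map $d:V(F)\to\bZ_3$. An edge $uv$ is \emph{flat} if $d(u)=d(v)$. Otherwise it is an \emph{arc}, directed from $u$ to $v$ when $d(v)=d(u)+1$. A \emph{flat component} is a component of the spanning subgraph formed by the flat edges.

The graph $F^d$ has two vertices $v^-$ and $v^+$ for each $v\in V(F)$. It has an edge $u^-v^-$ for each flat edge $uv$, and an edge $u^+v^-$ for each arc from $u$ to $v$. The pair $v^-v^+$, which is not an edge of $F^d$, is the \emph{hinge} of $v$.

\begin{definition}[Valid layerings]
A layering $d$ is \emph{valid} if
\begin{enumerate}[(L1)]
\item after all hinges are added to $F^d$ as edges, no hinge lies on a cycle, and
\item each component of $F^d$ contains at most one vertex of the form $v^+$.
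\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cycle}
Under a valid layering, every cycle of $F$ either has only flat edges, or consists of a vertex, called its \emph{summit}, two arcs leaving the summit, and a flat path between their heads.
\end{lemma}
\begin{proof}
Replace the edges of the cycle by the corresponding edges of $F^d$. Add the hinge of $v$ whenever the two edges at $v$ use different copies of $v$. The result is a cycle, so by~(L1) no hinge was added. It is therefore a cycle of $F^d$, and by~(L2) it contains at most one vertex $u^+$. The arcs of the original cycle are exactly its edges at this vertex.
\end{proof}

Every graph $F$ has a valid layering, which we obtain as follows. Choose a root in each component. For a block $B$, let $\tp(B)$ be its unique vertex nearest to the root. Every non-root vertex $v$ lies in exactly one block $B_v$ with $\tp(B_v)\neq v$. Put $\pa(v)=\tp(B_v)$. This parent relation defines a rooted forest on $V(F)$. The \emph{block layering} maps each vertex to its depth in this forest modulo~$3$.

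\begin{lemma}\label{lem:block}
The block layering is valid. In each block $B$, the edges at $\tp(B)$ are arcs leaving $\tp(B)$, and all other edges are flat. The flat components are the graphs $B-\tp(B)$ and the single roots.
\end{lemma}
\begin{proof}
All vertices of $B-\tp(B)$ have parent $\tp(B)$, and $B-\tp(B)$ is connected. This proves the last two statements. It also shows that the components of $F^d$ are the sets $D_u=\{u^+\}\cup\{v^-:\pa(v)=u\}$ for $u\in V(F)$, and the sets $\{r^-\}$ for the roots $r$. This gives~(L2). The hinge of $v$ joins $D_v$ to $D_{\pa(v)}$, or to $\{v^-\}$ if $v$ is a root. So the hinges form a forest on these components, which gives~(L1).
\end{proof}

To control the parity of $S$-cycles, we add colors.

\begin{definition}[$S$-colorings]
An \emph{$S$-coloring} of $F$ consists of a valid layering and a map $c:V(F)\to\{0,1,\bot\}$ such that
\begin{enumerate}[(C1)]
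\item on each flat edge, both ends or neither end has color $\bot$, and
\item no vertex of $S$, and no head of an arc leaving a vertex of $S$, has color $\bot$.
\end{enumerate}
An edge is \emph{monochromatic} if it is flat and its ends have the same color in $\{0,1\}$, or if it is an arc whose head has color $0$.
\end{definition}

The next lemma recasts the descriptions of these graphs by their blocks, given in~\cite{BBBK} for odd $S$-cycles and in~\cite{JBDP} for even $S$-cycles. We include a full proof.

\begin{lemma}\label{lem:certificate}
Let $F$ be a graph and $S\subseteq V(F)$.
\begin{enumerate}[(a)]
\item $F$ has no odd $S$-cycle if and only if it has an $S$-coloring with no monochromatic edge.
\item $F$ has no $S$-cycle if and only if it has an $S$-coloring with no monochromatic edge and no vertex of color $0$.
\item $F$ has no even $S$-cycle if and only if it has an $S$-coloring and a marking $V(F)\to\{0,1,2,3\}$ such that:
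\begin{enumerate}[(M1)]
\item each monochromatic flat edge has one end marked $1$ and the other marked $2$, and the head of each monochromatic arc is marked $3$;
\item each flat component has at most one vertex with mark in $\{1,3\}$, and at most one with mark $2$;
\item deleting the monochromatic edges leaves no $S$-cycle.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
($\Leftarrow$) Let $C$ be an $S$-cycle. By Lemma~\ref{lem:cycle}, its vertices other than the summit, if it has one, lie in one flat component. By~(C2) one of them has a color in $\{0,1\}$, and by~(C1) all of them do. Regard the summit as having color $0$. Then the monochromatic edges of $C$ are those whose ends have equal colors, and the number of other edges of $C$ is even. So the length of $C$ has the parity of its number of monochromatic edges.

In~(a), this shows that $C$ is even. In~(b), the cycle $C$ contains a flat edge, and both ends of this edge have color $1$. It is monochromatic, so $C$ cannot exist.

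In~(c), the cycle $C$ has a monochromatic edge by~(M3). By~(M1) and~(M2), all monochromatic edges of $C$ contain one and the same non-summit vertex $v$, whose mark is $1$ or $3$. If the mark is $3$, they are arcs into $v$, and $C$ has at most one such arc. If it is $1$, they join $v$ to the unique vertex marked $2$ in its flat component. So $C$ has exactly one monochromatic edge and is odd.

($\Rightarrow$) We use the block layering. For each block $B$ that meets $S$, we will choose a map $c_B:V(B)\to\{0,1\}$. After swapping the colors if necessary, $c_B(\tp(B))=0$. Give the roots color $1$. Give a non-root $v$ the color $c_{B_v}(v)$ if $B_v$ meets $S$, and the color $\bot$ otherwise. By Lemma~\ref{lem:block}, this is an $S$-coloring. Its monochromatic edges are the edges of blocks $B$ meeting $S$ whose ends agree under $c_B$.

If $B$ is a bridge, let $c_B$ be a proper coloring. In~(b) every block meeting $S$ is a bridge, so no vertex gets color $0$ and we are done. Otherwise, for each $2$-connected block $B$ that meets $S$, fix an edge $e_B$ of $B$ with an end in $S$.

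In~(a), the edge $e_B$ lies on no odd cycle. By Fact~\ref{fact:parity}, no odd cycle of $B$ avoids it either. So $B$ is bipartite, and we let $c_B$ be a proper coloring.

In~(c), the edge $e_B$ lies on no even cycle, so $B-e_B$ is bipartite by Fact~\ref{fact:parity}. Let $c_B$ be a proper coloring of $B-e_B$. Since $e_B$ lies on a cycle, which is odd, its ends agree under $c_B$. Thus the monochromatic edges are exactly the edges $e_B$. If $e_B$ is flat, mark its ends $1$ and $2$; if it is an arc, mark its head $3$. Mark all other vertices $0$. Then (M1) holds, and (M2) follows from Lemma~\ref{lem:block}. An $S$-cycle without monochromatic edges would lie in some $B-e_B$ and would be even. This proves~(M3).
\end{proof}

We now turn these conditions into gadgets. Let $\Sigma$ be a fixed finite set of \emph{states}, and consider graphs $F$ with a map $\sigma:V(F)\to\Sigma$. A property of such pairs $(F,\sigma)$ is \emph{expressible} if there are a graph $R$ and distinct gadgets $g_s$ for $s\in\Sigma$, each containing at least one type, such that the assignment $v\mapsto g_{\sigma(v)}$ on $F$ is feasible exactly when $(F,\sigma)$ has the property.

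For a symmetric relation $\rho$ on $\Sigma$, let $F_\rho$ be the spanning subgraph of $F$ with the edges $uv$ such that $(\sigma(u),\sigma(v))\in\rho$.

\begin{lemma}\label{lem:express}
The conjunction of two expressible properties is expressible. For every symmetric relation $\rho$, every $\Sigma'\subseteq\Sigma$ and every $d:\Sigma\to\bZ_3$, the following properties are expressible:
\begin{enumerate}[(a)]
\item each component of $F_\rho$ has at most one vertex with state in $\Sigma'$;
\item $F_\rho$ has no edge;
\item $d\circ\sigma$ is a valid layering of $F_\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a conjunction, take the disjoint union of the two graphs of types, and for each state glue its two gadgets at $\infty$. The resulting graph $\Gamma$ consists of the two original ones glued at $\infty$. Each of its cycles lies in one of them.

For~(a), let $R=(\Sigma,\rho)$. The gadget $g_s$ has vertices $s$ and $\infty$, which are adjacent if and only if $s\in\Sigma'$. The black edges then form a copy of $F_\rho$. A cycle with a red edge consists of two red edges at $\infty$ and a black path between two vertices with states in $\Sigma'$. This proves~(a), and (b) is the case $\Sigma'=\Sigma$.

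For~(c), the types are $s^-$ and $s^+$ for $s\in\Sigma$. For $(s,s')\in\rho$, the graph $R$ has an edge between $s^-$ and $(s')^-$ if $d(s')=d(s)$, and an edge between $s^+$ and $(s')^-$ if $d(s')=d(s)+1$. Let $g_s$ have the vertices $s^-$, $s^+$ and $\infty$. The black edges then form a copy of $(F_\rho)^{d\circ\sigma}$. If the only edge of $g_s$ is $s^-s^+$, we express~(L1). If its only edge is $s^+\infty$, we express~(L2), as in~(a). Take the conjunction of the two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In each problem we look for a heaviest set $Z$ of vertices to keep. Suppose that $Z$ is acceptable exactly when its vertices can be given states, each from a prescribed list $L(v)\subseteq\Sigma$, so that $F=G[Z]$ has a fixed expressible property. Allow each vertex $v$ the gadgets $g_s$ with $s\in L(v)$, at weight $\w(v)$. If $v$ may be deleted, also allow the gadget consisting of $\infty$ alone, at weight $0$. This is an equivalent instance of \textsc{Gadget Selection} on the same graph $G$, so Corollary~\ref{cor:meta} applies. It remains to give the states. In every case the state of $v$ records whether $v\in S$, and the list $L(v)$ ensures that this record is correct.

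For NMC, nothing else is recorded. We use Lemma~\ref{lem:express}(a) with $\rho=\Sigma\times\Sigma$ and with $\Sigma'$ containing only the terminal state. Terminals may not be deleted; allowing their deletion solves the other common version of NMC.

For SFVS and SOCT, the state also records a layer and a color. We use Lemma~\ref{lem:certificate}(b) and~(a), respectively. Validity of the layering is expressible by Lemma~\ref{lem:express}(c). Every other condition concerns the state of one vertex or the states of two adjacent vertices. The former are enforced by the lists. The latter are expressible by Lemma~\ref{lem:express}(b), with $\rho$ the set of pairs of states that violate a condition.

For SECT, we use Lemma~\ref{lem:certificate}(c) and add the mark to the state. Condition~(M1) concerns two adjacent states. Condition~(M2) is expressed by two applications of Lemma~\ref{lem:express}(a), with $\rho$ relating the states that have equal layers. For~(M3), observe that the non-monochromatic edges form a graph $F_\rho$ for a suitable $\rho$. We add a second layer and a second color to the state, and require that they satisfy Lemma~\ref{lem:certificate}(b) on $F_\rho$. This is expressible in the same way as for SFVS.
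\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nolayout}]
There are algorithms that, given $G$ and $k$, either return a layout of width at most $3k+1$ or confirm that the width of $G$ exceeds $k$. They run in time $O(8^k\cdot n^4)$ for rank-width~\cite{Oum} and $8^k\cdot n^{O(1)}$ for $\bQ$-rank-width~\cite{OS,OSV}. We try $k=1,2,\dots$ and then apply Theorem~\ref{thm:upper}. The bound for clique-width follows because $\bQ$-rank-width is at most clique-width~\cite{OSV}.
\end{proof}

\section{Lower Bounds}

We use the following three results, each of which assumes ETH. In \textsc{Multicolored Clique}, the input is a graph whose vertices are partitioned into $\kappa$ independent sets, and the question is whether it has a clique of size $\kappa$.
\begin{enumerate}[(H1)]
\item \textsc{Multicolored Clique} cannot be solved in time $f(\kappa)\cdot n^{o(\kappa)}$ for any computable $f$; see~\cite[Chapter~14]{book}.
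\item \textsc{Independent Set} cannot be solved in time $2^{o(\kappa^2)}\cdot n^{O(1)}$ on graphs of rank-width $\kappa$~\cite{BKN}.
\item The unweighted problems NMC, SFVS, SOCT and \textsc{Even Cycle Transversal} (SECT with $S=V(G)$) cannot be solved in time $2^{o(\kappa\log\kappa)}\cdot n^{O(1)}$ on graphs of path-width $\kappa$~\cite{BBBK}.
\end{enumerate}

The first lemma transfers lower bounds from \textsc{Independent Set}; for FVS and rank-width, the resulting bound is already in~\cite{BKN}. We write $\is(G)$ for the independence number of $G$.

\begin{lemma}\label{lem:transfer}
\textsc{Independent Set} reduces in polynomial time to each of the four unweighted problems. A given layout of mim-width or rank-width at most $k$, where $k\geq 1$, is turned into a layout with the same bound.
\end{lemma}
\begin{proof}
For NMC, attach a pendant terminal to each vertex of $G$. The multiway cuts are then the vertex covers of $G$.

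For the other problems, let $G_r$ be obtained by replacing each vertex with a clique of $r$ twins, and let $S=V(G_r)$. We have $\is(G_r)=\is(G)$, so an $r$-colorable induced subgraph of $G_r$ has at most $r\cdot\is(G)$ vertices. A disjoint union of $\is(G)$ cliques of size $r$ attains this bound. Hence the largest induced forest and the largest induced bipartite subgraph of $G_2$ both have $2\,\is(G)$ vertices. A graph without even cycles is $3$-colorable, since its blocks are edges or odd cycles. So the largest induced subgraph of $G_3$ without even cycles has $3\,\is(G)$ vertices.

In the layout, replace the leaf of each vertex by a subtree containing its twins, or containing it and its pendant terminal. The matrices of the old cuts gain only repeated or zero rows and columns, which changes neither $\mim$ nor $\rw$. At each new node $x$, all vertices of $V_x$ have the same neighbors outside $V_x$, so both values are at most $1$.
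\end{proof}

The next construction is the usual selection of vertices and edges, as used for mim-width and related parameters in~\cite{FGR,JKT,BJ}. We need its width to be linear in $\kappa$.

\begin{lemma}\label{lem:mimlower}
Unless ETH fails, \textsc{Independent Set} cannot be solved in time $f(k)\cdot n^{o(k)}$, for any computable $f$, given a layout of mim-width at most $k$.
\end{lemma}
\begin{proof}
Take an instance $H$ of \textsc{Multicolored Clique} with parts $U_1,\dots,U_\kappa$. For $i\neq j$, let $E_{ij}=E_{ji}$ be the set of edges between $U_i$ and $U_j$. Define $G$ on $V(H)\cup E(H)$ by making each $U_i$ and each $E_{ij}$ a clique, and joining $v\in U_i$ to $e\in E_{ij}$ whenever $v$ is not an end of $e$. An independent set of size $\kappa+\binom{\kappa}{2}$ picks one element from each clique, and the chosen edges join the chosen vertices. So such a set exists if and only if $H$ has a clique of size $\kappa$.

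Order $V(G)$ so that each of these cliques is consecutive and $V(H)$ comes first. Take the layout whose sets $V_x$ are the singletons and the prefixes of this order. Consider an induced matching across the cut of a prefix. At most one clique is split by the cut, and at most one edge of the matching lies inside it.

Every other edge of the matching joins a vertex of some $U_i$ in the prefix to a vertex of some $E_{ij}$ outside the prefix. A vertex of $E_{ij}$ has only one non-neighbor in $U_i$, so there are at most two such edges for each $i$. The mim-width of the layout is therefore at most $2\kappa+1$, and the lemma follows from~(H1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Case~(a) follows from Lemmas~\ref{lem:transfer} and~\ref{lem:mimlower}. Case~(b) follows from~(H2) and Lemma~\ref{lem:transfer}, because a layout of rank-width $O(\kappa)$ can be computed in time $2^{O(\kappa)}\cdot n^4$~\cite{Oum}.

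For case~(c), let $G$ have path-width $\kappa$. We compute a tree decomposition of width $O(\kappa)$ in time $2^{O(\kappa)}\cdot n$~\cite{BDDFLP}. Attach each vertex of $G$ as a new leaf to a bag containing it, root the tree, and make it binary by duplicating bags. After discarding the subtrees without new leaves and suppressing nodes with one child, we have a layout. For each of its cuts $(A,\comp A)$, some bag $C$ is a vertex cover of $G[A,\comp A]$.

The non-zero entries of $M_{A,\comp A}$ lie in the rows and columns of $C$, so $\Qrw(A)\leq|C|$. For $Y\subseteq\comp A$, the set $N(Y)\cap A$ is determined by $Y\cap C$ and $N(Y)\cap A\cap C$, so $\bw(A)\leq|C|$. Both widths of the layout are thus $O(\kappa)$, and~(H3) applies.
\end{proof}

\section{Conclusion}

Profiles describe many vertex sets across a cut at almost the cost of one, provided that each vertex we keep may see at most one of them. Splitting vertices along the block tree brings the subset cycle problems into this form. The resulting exponents are optimal under ETH up to constant factors. We have not tried to optimize these factors, which grow with the number of types.

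For mim-width and boolean-width, Theorem~\ref{thm:upper} assumes that a layout is given, as~\cite{BPT} does for mim-width. We have not removed this assumption. Deciding whether the mim-width is at most a fixed constant can be \textsf{NP}-hard~\cite{BBD}, but this does not exclude an approximation in \textsf{XP} time. A constant-factor approximation in time $n^{O(k)}$ would give the bound $n^{O(k)}$ for all four problems from the graph alone.

\end{document}
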